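\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Dd}{\mathscr{D}_{\mathrm{div}}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Oh}{\hat{\Omega}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ff}{\boldsymbol{\varphi}}
\newcommand{\ppsi}{\boldsymbol{\psi}}
\newcommand{\din}{\mathrel{\dot{\in}}}
\newcommand{\ddin}{\mathrel{\ddot{\in}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
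\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\title{The Aubin--Lions Lemma for critical nonlinearities\\ and on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen two variants of the Aubin--Lions Lemma due to Moussa. For the one
designed for degenerate parabolic equations, we find the exact non-degeneracy
condition on the nonlinearity and its critical growth exponent at infinity. For the
one concerning divergence-free fields in a moving domain, we remove every assumption
on the domain when the fields adhere to the boundary: any open subset of space-time
is allowed, and it may vary along the sequence. When the fields are allowed to slip,
we characterize the open sets on which compactness holds. The criterion involves each
time slice separately, so that the motion plays no role.
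\end{abstract}

\section{Introduction}

\subsection{The Aubin--Lions Lemma and its variants}\label{sub:lit}

The Aubin--Lions Lemma \cite{aubin,lions,simon} turns a bound on the space
derivatives of a sequence, together with a very weak bound on its time derivative,
into strong compactness. In its usual form it needs a linear estimate in space and a
fixed spatial domain. Moussa \cite{moussa} proved two variants, each of which drops one
of these requirements. Our aim is to find how far they extend. We first recall them,
along with the related literature.

\begin{itemize}
\item[(a)] \emph{Nonlinear estimates in space.}
Let $I$ be a bounded interval and $\Omega\subset\R^d$ a bounded Lipschitz open set.
Suppose that
\begin{equation}\label{eq:hyp}
\begin{gathered}
(a_n)_n \text{ and } (\nabla_x\Phi(a_n))_n \text{ are bounded in } L^2(I\times\Omega),\\
(\partial_t a_n)_n \text{ is bounded in } \mathscr M(I;H^{-m}(\Omega)).
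\end{gathered}
\end{equation}
Theorem 1 of \cite{moussa} gives compactness in $L^2(I\times\Omega)$ when
$a_n\in W^{1,1}_\loc(I\times\Omega)$, $\Phi\in\mathscr C^1(\R)$ has finitely many
critical points, and $\liminf_{|z|\to\infty}|\Phi'(z)|>0$. Nonlinear statements go
back to Dubinski\u{\i} \cite{dub}; see also Maitre \cite{maitre}. Chen, J\"ungel and
Liu \cite{cjl} treat nonnegative sequences and $\Phi(z)=z^\alpha$. From a bound on
$\Phi(a_n)$ in $L^2(I;H^1(\Omega))$ they get compactness with time exponent
$2\alpha$, and they improve this exponent under an additional entropy bound.
Andreianov, Canc\`es and Moussa \cite{acm} allow maximal monotone graphs. They obtain
convergence almost everywhere, and leave stronger convergence to separate
equi-integrability estimates.

\item[(b)] \emph{Non-cylindrical domains.}
Let $\Oh=\bigcup_{t\in I}\{t\}\times\Omega^t$, where $\Omega^t=\mathcal A_t(\Omega)$ and the
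$\mathscr C^1$-diffeomorphisms $\mathcal A_t$ depend continuously on $t\in\bar I$ in the
$\mathscr C^1$ topology. Let $\uu_n$ be divergence-free in the whole space and vanish outside
$\Oh$. Assume that $(\uu_n)_n$ is bounded in $L^\infty(I;L^2(\R^d))$, that
$(\nabla_x\uu_n)_n$ is bounded in $L^2(\Oh)$, and that
\begin{equation}\label{eq:dual}
|\langle\partial_t\uu_n,\ppsi\rangle|\le C\sum_{|\alpha|\le N}\|\partial_x^\alpha\ppsi\|_{L^2}
\end{equation}
for all divergence-free test fields $\ppsi$ supported in $\Oh$. Theorem 2 of
\cite{moussa} gives compactness in $L^2(\Oh)$; see \cite{bgv} for a recent use. The
subject began with Fujita and Sauer \cite{fs}. The functional frameworks of
\cite{nrl,acde} rely on maps onto a reference configuration. The theorem of Muha and
\v Cani\'c \cite{mc} allows domains which depend on $n$. It requires operators
comparing the function spaces at different times, with uniform estimates, and a uniform
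Ehrling inequality. Neustupa \cite{neu} proved an existence theorem for the
Navier--Stokes equations in non-smooth domains that vary continuously.

\item[(c)] \emph{Convergence in measure.}
Rossi and Savar\'e \cite{rs} showed that it pays to prove compactness in measure
first, and to treat equi-integrability separately. We follow this strategy.
Their criterion is formulated with time translations in a fixed space; we use none.
\end{itemize}

\subsection{Notations}

Throughout, $I=(0,T)$ with $T<\infty$, and $|A|$ is the Lebesgue measure of $A$. As in
\cite{moussa}, $\din$ stands for ``is bounded in'' and $\ddin$ for ``is relatively
compact in''. Brackets denote integrals of products, or duality. The space
$H^{-m}(\Omega)$ is the dual of $H^m_0(\Omega)$. The second line of \eqref{eq:hyp} means
that $|\langle a_n,\partial_t\psi\rangle|\le C\sup_t\|\psi(t)\|_{H^m}$ for
$\psi\in\D(I\times\Omega)$.

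For an open set $O$ of $\R^d$ or of $I\times\R^d$, $\Dd(O)$ is the space of smooth
fields, compactly supported in $O$, whose divergence in $x$ vanishes. Its closure in
$L^2(O)$ is $L^2_{\mathrm{div},0}(O)$. From now on $\Oh$ is an \emph{arbitrary} open subset of
$I\times\R^d$, with slices $\Omega^t:=\{x:(t,x)\in\Oh\}$. These may be empty or
disconnected. For a test function $\ff$ on $\R^d$, the set
$J_{\ff}:=\{t\in I:\supp\ff\subset\Omega^t\}$ is open.

\subsection{Main results}

For the first result, let $\Omega$ be a bounded Lipschitz open set. It has finitely many
components, so we may assume it connected. Let $m\ge1$ be an integer, and let
$\Phi:\R\to\R$ be continuous with locally bounded variation. We denote by $|\Psi(z)|$ the total
variation of $\Phi$ between $0$ and $z$, and give $\Psi(z)$ the sign of $z$. Thus $\Psi$ is
continuous and nondecreasing, and $\Psi'=|\Phi'|$ if $\Phi$ is $\mathscr C^1$. We set
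\[
\mathcal X:=\{b\in L^2(\Omega)\cap W^{1,1}_\loc(\Omega):\nabla\Phi(b)\in L^2(\Omega)\}.
\]
We say that $(\mathrm P_q)$ holds if $(a_n)_n\ddin L^q(I\times\Omega)$ for every
sequence which satisfies \eqref{eq:hyp} and is such that $a_n(t)\in W^{1,1}_\loc(\Omega)$ for
a.e.\ $t$.

\begin{theorem}\label{thm:deg}
If $\Phi$ is constant on some nontrivial interval, then $(\mathrm P_q)$ fails for every $q$.
Assume that it is constant on none. Then $(\mathrm P_q)$ holds for $1\le q<2$. For
$2\le q<\infty$, put
\[
\theta:=\frac q2-\frac{2}{d+2m}
\]
and consider the following conditions.
\begin{itemize}
\item[$(\mathrm G_1)$] For some $\lambda>1$,
$|\Psi(\lambda z)-\Psi(z)|/|z|^\theta\to\infty$ as $|z|\to\infty$.
\item[$(\mathrm E)$] For all $R,\ep>0$ there is $C$ such that
$\|b\|_q^q\le\ep\|\nabla\Phi(b)\|_2^2+C$ for all $b\in\mathcal X$ with
$\|b\|_{H^{-m}}\le R$.
\item[$(\mathrm G_2)$] $|\Psi(z)|/|z|^\theta\to\infty$ as $|z|\to\infty$.
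\end{itemize}
Then $(\mathrm G_1)\Rightarrow(\mathrm E)\Leftrightarrow(\mathrm P_q)\Rightarrow(\mathrm G_2)$.
In particular, all four are equivalent if $|\Psi(\lambda z)|\ge2|\Psi(z)|$ for some
$\lambda>1$ and all large $|z|$.
\end{theorem}

For instance, if $\Phi(z)=|z|^{\alpha-1}z$ with $\alpha>0$, then
\[
(\mathrm P_q)\quad\Longleftrightarrow\quad q<\max\Big(2,\;2\alpha+\frac4{d+2m}\Big).
\]
For $\alpha=1$ this is the exponent given by linear interpolation. For
$\Phi\in\mathscr C^1$, the conclusion $(\mathrm P_2)$ of \cite{moussa} holds as soon as the
critical set has empty interior and $|z|^{2/(d+2m)}|\Phi'(z)|\to\infty$. It fails if
$|z|^{2/(d+2m)}\Phi'(z)$ is bounded near $+\infty$ or near $-\infty$. Neither
monotonicity nor a bound on $\Phi(a_n)$ is needed; $\Phi=\sin$ is allowed.

\begin{remark}
One would like $(\mathrm G_2)$ to be sufficient for every $\Phi$. Example~\ref{ex:flat}
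shows that this is false, because $\Psi$ may be almost flat on very long intervals. For
such functions we have no exact criterion more explicit than $(\mathrm E)$.
\end{remark}

We turn to non-cylindrical domains. In place of \eqref{eq:dual} we use the following
condition, which is weaker (Lemma~\ref{lem:test}).
\begin{itemize}
\item[(W)] For each $\ff\in\Dd(\R^d)$, the sequence of functions
$t\mapsto\langle\uu_n(t),\ff\rangle$ is relatively compact for convergence in measure on
$J_{\ff}$.
\end{itemize}

\begin{theorem}\label{thm:adh}
Let $\Oh$ be any open subset of $I\times\R^d$ and $1<p<\infty$. Assume that
$(\uu_n)_n\din L^1(I;W^{1,p}(\R^d))$ and that $\dv_x\uu_n=0$ in $\Oh$. Then $(\uu_n)_n$ is
relatively compact for local convergence in measure on $I\times\R^d$ if and only if it
is so on the complement of $\Oh$ and satisfies \textup{(W)}.
\end{theorem}

The statement is false for $p=1$ (Example~\ref{ex:crack}). With the energy bounds of the
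Navier--Stokes equations it takes the following form, in which one may of course choose
$\Oh_n=\Oh$.

\begin{corollary}\label{cor:var}
Let $\Oh$ and $\Oh_n$ be open subsets of a fixed bounded subset of $I\times\R^d$. Assume
that $|\Oh_n\setminus\Oh|\to0$, and that each compact subset of $\Oh$ lies in $\Oh_n$ for
large $n$. Let $\uu_n$ be divergence-free, vanish a.e.\ outside $\Oh_n$, and satisfy
\eqref{eq:dual} for $\ppsi\in\Dd(\Oh_n)$, with $C$ and $N$ independent of $n$. If
\[
(\uu_n)_n\din L^\infty(I;L^2(\R^d))\cap L^2(I;H^1(\R^d)),
\]
then $(\uu_n)_n\ddin L^2(I\times\R^d)$.
\end{corollary}

The slices may have cracks or a boundary of positive measure. They may also jump, or
change topology infinitely often. Theorem~\ref{thm:adh} applies equally to penalized
problems: a damping term $n\one_{\Oh^c}\uu_n$, as in \cite{fs}, forces $\uu_n\to0$ in
$L^2(\Oh^c)$ and is invisible in \eqref{eq:dual}. Unlike \cite{mc}, we do not consider
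additional unknowns carried by the boundary.

In \cite{moussa} the gradient is controlled only inside $\Oh$, so the fields may slip
along the boundary. In that case some condition on the domain is unavoidable. For a
bounded open set $O\subset\R^d$, let $V(O)$ be the closed subspace of $H^1(O)$ made of the
fields whose extension by zero is divergence-free in $\R^d$. We call $O$
\emph{admissible} if
\begin{itemize}
\item[(A1)] the embedding of $V(O)$ into $L^2(O)$ is compact;
\item[(A2)] no nonzero element of $V(O)$ is orthogonal in $L^2(O)$ to $\Dd(O)$.
\end{itemize}
Every bounded open set whose boundary is locally a continuous graph is admissible
(Proposition~\ref{prop:adm}).

\begin{theorem}\label{thm:slip}
Let $\Oh$ be a bounded open subset of $I\times\R^d$. Consider the sequences of fields
which are divergence-free in $I\times\R^d$, vanish outside $\Oh$, and satisfy \textup{(W)} and
\[
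(\uu_n)_n\din L^\infty(I;L^2(\R^d)),\qquad(\nabla_x\uu_n)_n\din L^2(\Oh).
\]
\begin{enumerate}
\item All these sequences are relatively compact in $L^2(\Oh)$ if and only if $\Omega^t$ is
admissible for almost every $t$.
\item Whatever $\Oh$ is, those for which $\uu_n(t)\in L^2_{\mathrm{div},0}(\Omega^t)$ for a.e.\ $t$ are
relatively compact in $L^2_\loc(\Oh)$ and in $L^q(\Oh)$ for $1\le q<2$.
\end{enumerate}
\end{theorem}

Hence Theorem 2 of \cite{moussa} holds with no assumption on the motion beyond the
openness of $\Oh$, and with merely continuous boundaries. The ``only if'' part refers
to (W). When $\Oh$ is a cylinder it is also true with \eqref{eq:dual}, as sequences of the form
$\vv_n(x)$ or $\sin(nt)\vv(x)$ show. Finally, Proposition~\ref{prop:noinf} removes
the bound in $L^\infty(I;L^2)$ for a class of domains containing those of
\cite{moussa}.

\subsection{Structure of the paper}

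Section~\ref{sec:slice} contains the elementary principle common to all the proofs.
Section~\ref{sec:deg} proves Theorem~\ref{thm:deg}. Section~\ref{sec:mov}, which does not
depend on Section~\ref{sec:deg}, proves Theorems~\ref{thm:adh} and~\ref{thm:slip}. The
counterexamples are collected in Section~\ref{sec:app}.

\section{Compactness one time at a time}\label{sec:slice}

The next statement is in the spirit of \cite{rs}. Its assumption is checked at each
fixed time, and no uniformity in $t$ is asked for.

\begin{proposition}\label{prop:slice}
Let $X$ be a separable Banach space, let $f_n:I\to X$ be measurable, and let $g_n\ge0$ with
$(g_n)_n\din L^1(I)$. Assume that for almost every $t$ the following holds.
\begin{itemize}
\item[$(*)$] Whenever $n_i,k_i\to\infty$ and $g_{n_i}(t)+g_{k_i}(t)$ is bounded, a
subsequence of $f_{n_i}(t)-f_{k_i}(t)$ tends to $0$ in $X$.
\end{itemize}
Then $(f_n)_n$ converges in measure. If moreover $(\|f_n\|_X^q)_n$ is equi-integrable on
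$I$, where $1\le q<\infty$, then it converges in $L^q(I;X)$.
\end{proposition}

\begin{proof}
Put $\delta_{n,k}:=\min(1,\|f_n-f_k\|_X)$ and fix $\Lambda>0$. By $(*)$, the function
$\delta_{n,k}\one_{\{g_n+g_k\le\Lambda\}}$ tends to $0$ a.e.\ as $n,k\to\infty$. Dominated
convergence and Chebyshev's inequality give
\[
\limsup_{n,k\to\infty}\int_I\delta_{n,k}\le\frac2\Lambda\sup_n\|g_n\|_{L^1(I)}.
\]
Since $\Lambda$ is arbitrary, $(f_n)_n$ is Cauchy in measure. The last assertion is
Vitali's theorem.
\end{proof}

We shall use that $(\|f_n\|_X^q)_n$ is equi-integrable as soon as, for each $\ep>0$, there
is $C_\ep$ such that $\|f_n\|_X^q\le\ep g_n+C_\ep$ a.e.\ for all $n$.

\section{Proof of Theorem \ref{thm:deg}}\label{sec:deg}

If $\Phi$ is constant on $[c-\ep,c+\ep]$, the sequence $a_n=c+\ep\sin(nx_1)$ contradicts
$(\mathrm P_q)$. We assume from now on that $\Phi$ is constant on no interval, so that $\Psi$ is
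strictly increasing. For $q\ge2$ we set
\[
\sigma:=m+\frac d2,\qquad \beta:=\sigma q-d>0,\qquad\text{so that}\quad
\theta=\frac q2-\frac1\sigma>0 .
\]
Then $q/\theta>2$. If $d\ge3$, the inequality $\beta>0$ is equivalent to
$q/\theta<2d/(d-2)$. In every dimension, therefore,
\begin{equation}\label{eq:sob}
H^1(\Omega)\hookrightarrow L^s(\Omega)\quad\text{for some }s>q/\theta.
\end{equation}

\subsection{Reduction to the stationary inequality}

\begin{lemma}\label{lem:chain}
Let $G:\R\to\R$ satisfy $|G(y)-G(z)|\le\kappa|\Psi(y)-\Psi(z)|$ for all $y,z$. If
$b\in\mathcal X$, then $G(b)\in H^1(\Omega)$ and $|\nabla G(b)|\le\kappa|\nabla\Phi(b)|$.
Moreover $\|G(b)\|_{H^1}$ stays bounded when $\|b\|_2+\|\nabla\Phi(b)\|_2$ does.
\end{lemma}

\begin{proof}
Take the representative of $b$ which is locally absolutely continuous on almost every line
parallel to an axis. On almost every such line, $\Phi(b)$ is continuous and agrees a.e.\
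with a locally absolutely continuous function, hence agrees with it everywhere. On a segment $[x,y]$ of
the line, $b$ takes all the values between $b(x)$ and $b(y)$. Considering the first points
at which it reaches the values of a given partition, we get
\[
|\Psi(b(y))-\Psi(b(x))|\le\operatorname{Var}\big(\Phi(b);[x,y]\big)=\int_{[x,y]}|\partial_j\Phi(b)|.
\]
Thus $G(b)$ is locally absolutely continuous on these lines, with
$|\partial_jG(b)|\le\kappa|\partial_j\Phi(b)|$, and its truncations belong to $H^1(\Omega)$. On
half of $\Omega$ we have $|b|\le(2/|\Omega|)^{1/2}\|b\|_2$, so $G(b)$ is bounded there in terms of $\|b\|_2$.
Poincar\'e's inequality then bounds the truncations in $H^1(\Omega)$, uniformly in the
truncation level.
\end{proof}

\noindent\emph{Step 1: $(\mathrm P_q)\Rightarrow(\mathrm E)$ for $q\ge2$.}
Constant sequences show that $\mathcal X\subset L^q(\Omega)$. If $(\mathrm E)$ fails, there are
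$R,\ep>0$ and $b_n\in\mathcal X$ with $\|b_n\|_{H^{-m}}\le R$ and
$\|b_n\|_q^q>\ep\|\nabla\Phi(b_n)\|_2^2+n$. For large $n$, take an interval $I_n\subset I$ of length
$\|b_n\|_q^{-q}$ and put $a_n:=\one_{I_n}(t)b_n(x)$. Then $\|a_n\|_q=1$,
$\|\nabla_x\Phi(a_n)\|_2^2\le1/\ep$, and $\partial_ta_n$ has norm at most $2R$. So
\eqref{eq:hyp} holds. But $a_n\to0$ in measure, so no subsequence converges in $L^q$.

\medskip
\noindent\emph{Step 2: $(\mathrm E)\Rightarrow(\mathrm G_2)$.}
After a translation, $0\in\partial\Omega$ and $\Omega\subset\{x_1>0\}$. For
$\varphi\in\D(\Omega)$, the one-dimensional Poincar\'e inequality gives
$\|\varphi\|_{L^2(\{x_1<r\})}\le r^m\|\partial_1^m\varphi\|_2$. By duality,
\begin{equation}\label{eq:bump}
\|f\|_{H^{-m}(\Omega)}\le Cr^\sigma\|f\|_\infty\quad\text{if $f$ vanishes outside }B(0,r).
\end{equation}
Suppose that $\Psi(z)\le Cz^\theta$ along a sequence of values $z\to+\infty$; the case
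$z\to-\infty$ is symmetric. For such a $z$, put $\rho:=z^{-1/\sigma}$ and
$A(y):=\Psi(y)+z^{\theta-1}y$. Then $A$ is a homeomorphism of $\R$, $A^{-1}$ is Lipschitz, and
$\Phi\circ A^{-1}$ is $1$-Lipschitz. Define
\[
b(x):=A^{-1}\big(A(z)\,\eta(x/\rho)\big),\qquad \eta(x):=\min\big(1,(2-|x|)_+\big).
\]
This function is Lipschitz, takes its values in $[0,z]$, equals $z$ on $B(0,\rho)$ and vanishes outside
$B(0,2\rho)$. By \eqref{eq:bump}, $\|b\|_{H^{-m}}\le C$. Since $\Omega$ is Lipschitz,
$\|b\|_q^q\ge cz^q\rho^d=c\rho^{-\beta}\to\infty$. Finally $z^{2\theta}=z^q\rho^2$, so
\[
\|\nabla\Phi(b)\|_2^2\le CA(z)^2\rho^{d-2}\le Cz^q\rho^d\le C\|b\|_q^q .
\]
This contradicts $(\mathrm E)$ for small $\ep$.

\begin{remark}
When $\Phi\in\mathscr C^1$ and the $b_n$ are Lipschitz, as they are here, one can replace
$\one_{I_n}$ in Step 1 by a trapezoidal function with steep enough sides. The
counterexamples then lie in $W^{1,1}_\loc(I\times\Omega)$, as required in \cite{moussa}.
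\end{remark}

\noindent\emph{Step 3: $(\mathrm P_q)$ holds if $q<2$, or if $q\ge2$ and $(\mathrm E)$ holds.}
We first claim that, for each $\Lambda$, the set
\[
K_\Lambda:=\{b\in\mathcal X:\|b\|_2^2+\|\nabla\Phi(b)\|_2^2\le\Lambda\}
\]
is relatively compact in $L^q(\Omega)$. Let $b_i\in K_\Lambda$. By Lemma~\ref{lem:chain},
$(\Psi(b_i))_i\din H^1(\Omega)$, so a subsequence converges a.e. Since $\Psi$ is strictly
increasing, $b_i$ converges a.e.\ in $[-\infty,\infty]$ along it, and the limit is finite by
Fatou's lemma. If $q<2$, the $L^2$ bound gives convergence in $L^q$. If $q\ge2$, Step 2 gives
$|z|^\theta\le|\Psi(z)|+C$. Then $(b_i)_i\din L^{s\theta}(\Omega)$ by \eqref{eq:sob}, and
$s\theta>q$. This proves the claim.

Now let $(a_n)_n$ satisfy \eqref{eq:hyp}, and put
$g_n(t):=\|a_n(t)\|_2^2+\|\nabla\Phi(a_n(t))\|_2^2$. For $\varphi\in\D(\Omega)$, the function
$t\mapsto\langle a_n(t),\varphi\rangle$ is bounded in $BV(I)$, hence in $L^\infty(I)$, by
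$C\|\varphi\|_{H^m}$. Let $\varphi$ range over a countable dense subset of $H^m_0(\Omega)$ made
of test functions. We obtain $R$ such that $\|a_n(t)\|_{H^{-m}}\le R$ for a.e.\ $t$ and all $n$.
We also obtain a subsequence along which all these functions converge for a.e.\ $t$.

At such a time, $(*)$ holds with $X=L^q(\Omega)$. Indeed, by the claim, $a_{n_i}(t)$ and
$a_{k_i}(t)$ converge in $L^q(\Omega)$ after extraction. The two limits lie in $L^2(\Omega)$ and
agree against every $\varphi$ of our family, so they are equal. Moreover
$\|a_n(t)\|_q^q\le\ep g_n(t)+C_\ep$, by H\"older's and Young's inequalities if $q<2$, and by
$(\mathrm E)$ if $q\ge2$. Proposition~\ref{prop:slice} gives convergence in
$L^q(I\times\Omega)$.

\subsection{The stationary inequality}

It remains to prove the following.

\begin{proposition}
$(\mathrm G_1)$ implies $(\mathrm E)$.
\end{proposition}

\begin{proof}
Put $\gamma:=1/\theta$ and fix $R,\kappa>0$. The constants $C$ below depend only on
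$\Omega,m,q,\lambda$ and $R$.

\medskip
\noindent\emph{Step 1: an auxiliary nonlinearity.}
Choose $M\ge1$ such that
$\kappa|\Psi(\lambda z)-\Psi(z)|\ge(\lambda^\theta-1)|z|^\theta$ for $|z|\ge M$. Let $G=0$ on
$[-M,M]$, and let
\[
G(\pm\lambda^jM):=\pm\big((\lambda^jM)^\theta-M^\theta\big),\qquad j\ge0.
\]
Between two consecutive points $\pm\lambda^jM$ and $\pm\lambda^{j+1}M$, let $G$ be an affine function of $\Psi$.
By the choice of $M$, $G$ satisfies the assumption of Lemma~\ref{lem:chain}. We also have
$zG(z)\ge0$ and $(|z|/\lambda)^\theta-M^\theta\le|G(z)|\le(\lambda|z|)^\theta$, whence
\begin{equation}\label{eq:G}
|G(z)|^\gamma\le\lambda|z|\le C\big(|G(z)|^\gamma+M\big).
\end{equation}
We claim that for all real $c$ and $z$,
\begin{equation}\label{eq:point}
|c|^\gamma\le2^\gamma\lambda\sgn(c)\,z+C\big(|G(z)-c|^\gamma+M\big).
\end{equation}
By symmetry we may take $c>0$. If $G(z)\ge c/2$, then $z>0$ and $(c/2)^\gamma\le\lambda z$.
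Otherwise $c/2$ and $|G(z)|$ are both at most $|G(z)-c|$. Then $c^\gamma$ and $|z|$ are both at most
$C(|G(z)-c|^\gamma+M)$, by \eqref{eq:G}. In either case \eqref{eq:point} follows.

\medskip
\noindent\emph{Step 2: estimate on a cube.}
Let $b\in\mathcal X$ with $\|b\|_{H^{-m}}\le R$. Subtracting the mean, extending, and adding the mean
back, we extend $G(b)\in H^1(\Omega)$ to a function $v\in H^1_\loc(\R^d)$ with
\begin{equation}\label{eq:D}
D:=\int_{\R^d}|\nabla v|^2\le C\kappa^2\|\nabla\Phi(b)\|_2^2 .
\end{equation}
Let $(Q_i)_i$ be those cubes of a grid of side $r$ which meet $\Omega$, and let $Q_i^*$ be the
concentric cubes of side $3r$. Since $\Omega$ is Lipschitz, there is $r_0\in(0,1]$ such that for
$r\le r_0$ each $Q_i^*\cap\Omega$ contains a ball of radius $r/C$. Let $\varphi_i\ge0$ be a
rescaled bump function supported in this ball, with
\[
\int\varphi_i=1,\qquad\varphi_i\le Cr^{-d},\qquad\|\varphi_i\|_{H^m}\le Cr^{-\sigma}.
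\]
Put $\mu_i:=\langle b,\varphi_i\rangle$ and $e_i:=r^{2-d}\int_{Q_i^*}|\nabla v|^2$, and let $c_i$
be the mean of $v$ on $Q_i^*$. The exponent $q\gamma$ is subcritical, so the
Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:SP}
\int_{Q_i^*}|v-c_i|^{q\gamma}\le Cr^de_i^{q\gamma/2}.
\end{equation}
Apply \eqref{eq:point} with $c=c_i$ and $z=b(x)$, and integrate against $\varphi_i$. By H\"older's
inequality and \eqref{eq:SP},
\[
|c_i|^\gamma\le C\big(|\mu_i|+e_i^{\gamma/2}+M\big).
\]
By \eqref{eq:G} we have $|b|\le C(|v-c_i|^\gamma+|c_i|^\gamma+M)$ in $\Omega$. Therefore
\begin{equation}\label{eq:cube}
\int_{Q_i\cap\Omega}|b|^q\le Cr^d\big(|\mu_i|^q+e_i^{q\gamma/2}+M^q\big).
\end{equation}

\noindent\emph{Step 3: summation.}
The cubes $Q_i^*$ have bounded overlap. Hence $\sum e_i\le Cr^{2-d}D$, and
\[
\sum\mu_i^2=\Big\langle b,\sum\mu_i\varphi_i\Big\rangle\le Cr^{-\sigma}\Big(\sum\mu_i^2\Big)^{1/2}.
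\]
Since $q\ge2$ and $q\gamma/2\ge1$, summing \eqref{eq:cube} gives
\[
\|b\|_q^q\le C\big(r^{-\beta}+r^d(r^{2-d}D)^{q\gamma/2}+M^q\big).
\]
Choose $r:=\min(r_0,D^{-1/\beta})$. Then $r^{2-d}D\le r^{2-\sigma q}=r^{-2\sigma\theta}$, so the
second term is at most $r^{d-\sigma q}=r^{-\beta}$. Also $r^{-\beta}\le D+r_0^{-\beta}$. With
\eqref{eq:D} we conclude that
\[
\|b\|_q^q\le C\kappa^2\|\nabla\Phi(b)\|_2^2+CM^q .
\]
Since $C$ does not depend on $\kappa$, this is $(\mathrm E)$.
\end{proof}

\section{Proof of Theorems \ref{thm:adh} and \ref{thm:slip}}\label{sec:mov}

\subsection{Divergence-free test fields}

For each finite union $K$ of closed balls with rational centres and radii, choose a countable
subset of $\{\ff\in\Dd(\R^d):\supp\ff\subset K\}$ which is dense for the uniform norm and contains $0$.
Let $\F$ be the union of these subsets, and put $\F(O):=\F\cap\Dd(O)$. Each compact subset
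of an open set $O$ lies in some $K\subset O$ of this form. Hence every $\ff\in\Dd(O)$ is a
uniform limit of elements of $\F(O)$ supported in a fixed compact subset of $O$. In particular, a
locally integrable field which is orthogonal to $\F(O)$ is orthogonal to $\Dd(O)$.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item Let $(\uu_n)_n\din L^1_\loc(\Oh)$. Suppose that for each compact $K\subset\Oh$, estimate
\eqref{eq:dual} holds for large $n$ and all $\ppsi\in\Dd(\Oh)$ supported in $K$, with $C$ and $N$
depending only on $K$. Then \textup{(W)} holds.
\item If \textup{(W)} holds, there is a subsequence such that, for almost every $t$,
\begin{equation}\label{eq:mom}
\langle\uu_n(t),\ff\rangle\text{ converges for every }\ff\in\F(\Omega^t).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be an open interval with compact closure in $J_{\ff}$. Take $\ppsi=\eta(t)\ff(x)$ with
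$\eta\in\D(J)$ in \eqref{eq:dual}. This shows that $t\mapsto\langle\uu_n(t),\ff\rangle$ is bounded in
$H^1(J)$ for large $n$. The set $J_{\ff}$ is a countable union of such intervals, which gives point~1.
Point~2 is a diagonal extraction over $\F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adh}}

The test fields do not see gradients, and on a rough set we have no approximation of $\uu_n$ by test
fields at our disposal. They do see the vorticity, however, and this turns out to be enough. The vorticity has
been used before to obtain compactness in time, for instance in \cite{iln} for the flow
around a small obstacle.

\begin{lemma}\label{lem:uniq}
Let $O\subset\R^d$ be any open set and $1\le p<\infty$. Let $\vv\in W^{1,p}(\R^d)$ vanish a.e.\
outside $O$, be divergence-free in $O$, and be orthogonal to $\Dd(O)$. Then $\vv=0$.
\end{lemma}

\begin{proof}
For $\xi\in\D(O)$, the field $\partial_j\xi\,\mathbf e_l-\partial_l\xi\,\mathbf e_j$ belongs to $\Dd(O)$.
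Hence $\omega_{jl}:=\partial_jv_l-\partial_lv_j$ vanishes a.e.\ in $O$. The gradient of a Sobolev
function vanishes a.e.\ on its zero set \cite[Lemma 7.7]{gt}, so $\nabla\vv=0$ a.e.\ outside $O$.
Thus the $L^p$ functions $\omega_{jl}$ and $\dv\vv$ vanish a.e.\ in $\R^d$, and
\[
\Delta v_l=\partial_l\dv\vv+\sum_j\partial_j\omega_{jl}=0\quad\text{in }\D'(\R^d).
\]
By the mean value property, a harmonic function in $L^p(\R^d)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adh}]
Put $g_n(t):=\|\uu_n(t)\|_{W^{1,p}(\R^d)}$, and assume the two conditions. By
Lemma~\ref{lem:test} and Fubini's theorem, any subsequence has a further subsequence such that,
for almost every $t$:
\begin{itemize}
\item \eqref{eq:mom} holds;
\item $\uu_n(t,x)$ has a finite limit for a.e.\ $x\notin\Omega^t$;
\item $\dv\uu_n(t)=0$ in $\Omega^t$ for all $n$.
\end{itemize}
Fix such a $t$, and let $n_i,k_i$ be as in $(*)$. The fields $\vv_i:=\uu_{n_i}(t)-\uu_{k_i}(t)$ are
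bounded in $W^{1,p}(\R^d)$. Since $p>1$, a subsequence converges in $L^p_\loc$ to some
$\vv\in W^{1,p}(\R^d)$. By the three properties above, $\vv$ satisfies the assumptions of
Lemma~\ref{lem:uniq} with $O=\Omega^t$. So $\vv=0$, and $(*)$ holds with $X=L^p(B)$ for every ball
$B$. By Proposition~\ref{prop:slice}, $(\uu_n)_n$ converges in measure as a sequence of maps
$I\to L^p(B)$. It therefore converges in measure on $I\times B$.

For the converse, only (W) needs a proof. Take a subsequence converging a.e. For a.e.\ $t$, the
differences $\vv_i$ tend to $0$ a.e.\ and are bounded in $L^p$, so they tend to $0$ weakly. Apply
Proposition~\ref{prop:slice} with $X=\R$ and $f_n=\langle\uu_n,\ff\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
Lemma~\ref{lem:test} gives (W), and $\uu_n\to0$ in measure outside $\Oh$. By
Theorem~\ref{thm:adh}, $(\uu_n)_n$ is relatively compact in measure. By the Gagliardo--Nirenberg
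inequality it is bounded in $L^{2+4/d}$, and the supports lie in a fixed bounded set. Vitali's theorem
concludes the proof.
\end{proof}

\subsection{Admissible sets and proof of Theorem \ref{thm:slip}}

\begin{proposition}\label{prop:adm}
A bounded open set $O$ which is locally the subgraph of a continuous function is admissible.
\end{proposition}

\begin{proof}
For such a set, $H^1(O)$ embeds compactly in $L^2(O)$ \cite[Theorem V.4.17]{ee}, which gives (A1).
Moreover the restrictions of the functions of $\D(\R^d)$ are dense in $H^1(O)$
\cite[Theorem 3.22]{af}. Hence each $\vv\in V(O)$ is orthogonal to $\nabla H^1(O)$. If $\vv$ is also
orthogonal to $\Dd(O)$, then $\vv=\nabla\pi$ with $\pi\in H^1_\loc(O)$, by de Rham's theorem
\cite[Lemma III.1.1]{galdi}. The truncation $\pi_k$ of $\pi$ at the levels $\pm k$ belongs to $H^1(O)$, so
\[
0=\int_O\vv\cdot\nabla\pi_k=\int_{\{|\pi|<k\}}|\vv|^2 .
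\]
Letting $k\to\infty$ gives (A2).
\end{proof}

We shall use the following reformulation: $O$ is admissible if and only if
\begin{equation}\label{eq:adm}
\begin{gathered}
\text{every bounded sequence $(\vv_k)_k$ of $V(O)$ such that $\langle\vv_k,\ff\rangle\to0$}\\
\text{for all $\ff\in\F(O)$ tends to $0$ in $L^2(O)$.}
\end{gathered}
\end{equation}
Indeed, (A2) forces such a sequence to tend weakly to $0$, and (A1) makes the convergence strong
in $L^2$. Conversely, applying \eqref{eq:adm} to weakly null sequences gives (A1), and applying it to constant
sequences gives (A2).

\begin{proof}[Proof of Theorem \ref{thm:slip}]
For a.e.\ $t$ we have $\uu_n(t)\in V(\Omega^t)$. Put $g_n(t):=\|\uu_n(t)\|_{H^1(\Omega^t)}$. Given a
subsequence, extract again so that \eqref{eq:mom} holds.

\medskip
\noindent\emph{Step 1: sufficiency in point 1.}
At almost every time, \eqref{eq:mom} and \eqref{eq:adm} give $(*)$ with $X=L^2(\R^d)$. The functions
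$t\mapsto\|\uu_n(t)\|_2$ are uniformly bounded, so Proposition~\ref{prop:slice} gives convergence in $L^2$.

\medskip
\noindent\emph{Step 2: point 2.}
Let $\vv_i:=\uu_{n_i}(t)-\uu_{k_i}(t)$ be as in $(*)$. Any weak limit point in $H^1(\Omega^t)$ belongs
to $L^2_{\mathrm{div},0}(\Omega^t)$ and is orthogonal to $\Dd(\Omega^t)$, so it is zero. Hence $\vv_i\to0$ in
$L^2_\loc(\Omega^t)$ and, by the $L^2$ bound, in $L^q(\R^d)$ for $q<2$. Proposition~\ref{prop:slice}
gives convergence in $L^q(\Oh)$. The sequence is bounded in $L^{2+4/d}$ on each compact cylinder contained in
$\Oh$, so it also converges in $L^2_\loc(\Oh)$.

\medskip
\noindent\emph{Step 3: necessity in point 1.}
Let $\mathcal H:=L^2(\R^d;\R^d)\times L^2(\R^d;\R^{d\times d})$. Let
$\mathcal G\subset I\times\mathcal H^{\N}$ be the set of all $(t,(\vv_k,\ww_k)_k)$ such that:
\begin{itemize}
\item each $(\vv_k,\ww_k)$ has norm at most $1$ and vanishes a.e.\ outside $\Omega^t$;
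\item $\dv\vv_k=0$ in $\R^d$, and $\ww_k=\nabla\vv_k$ in $\Omega^t$;
\item $\inf_k\|\vv_k\|_2>0$, and $\langle\vv_k,\ff\rangle\to0$ for each $\ff\in\F$ such that $t\in J_{\ff}$.
\end{itemize}
This is a Borel set. Indeed, $\int\one_{\Oh^c}(t,x)|h(x)|^2\,dx$ is Borel in $t$ and continuous in
$h\in\mathcal H$, hence jointly Borel. The identity $\ww_k=\nabla\vv_k$ can be tested on a countable family of
functions, built like $\F$ but with the $\mathscr C^1$ norm, and each of them is supported in $\Omega^t$ for an
open set of times. The other conditions are clearly Borel. By \eqref{eq:adm}, the projection $Z$ of $\mathcal G$ on $I$
is exactly the set of times at which $\Omega^t$ is not admissible.

We use the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris}: a Borel subset of the product of
$I$ and a Polish space has a Lebesgue measurable projection on $I$, and admits a Lebesgue measurable
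selection over this projection. Let $t\mapsto(\vv_k(t),\ww_k(t))_k$ be such a selection of $\mathcal G$, and suppose that
$|Z|>0$. Put $\uu_k(t):=\vv_k(t)$ for $t\in Z$, and $\uu_k(t):=0$ otherwise. By the density of $\F$, we
have $\langle\uu_k(t),\ff\rangle\to0$ on $J_{\ff}$ for every $\ff\in\Dd(\R^d)$. So both
$(\uu_k)_k$ and $(\sin(kt)\uu_k)_k$ satisfy all the assumptions of the theorem.

They cannot both be relatively compact in $L^2(\Oh)$. Suppose that $\uu_k\to\uu$ along a subsequence. Then
$\|\uu\|_2^2\ge\int_Z\inf_k\|\vv_k(t)\|_2^2\,dt>0$. Along this subsequence $\sin(kt)\uu_k$ tends weakly to
$0$, while the square of its norm tends to $\|\uu\|_2^2/2$.
\end{proof}

\begin{remark}
Slipping fields can also be handled on varying domains. In Corollary~\ref{cor:var}, replace the bound
in $L^2(I;H^1(\R^d))$ by $\sup_n\|\nabla_x\uu_n\|_{L^2(\Oh_n)}<\infty$, and assume that almost every
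$\Omega^t$ satisfies (A2). Then $(\uu_n)_n\ddin L^q(I\times\R^d)$ for $q<2$. To see this, extract so that
$|\Omega_n^t\setminus\Omega^t|\to0$ for a.e.\ $t$, and take $g_n(t):=\|\uu_n(t)\|_{H^1(\Omega_n^t)}$. The weak
limit points of $(\vv_i)_i$ in $L^2(\R^d)$ then lie in $V(\Omega^t)$ and are orthogonal to $\Dd(\Omega^t)$.
They vanish by (A2), and one concludes as in Step 2.
\end{remark}

\subsection{Removing the bound in $L^\infty(I;L^2)$}

On a general open set this bound cannot be dropped (Example~\ref{ex:time}). It becomes superfluous when the
volume varies continuously, and in particular when the volume is conserved.

\begin{proposition}\label{prop:noinf}
Let $(\Omega^t)_{t\in[0,T]}$ be the slices of a bounded, relatively open subset of $[0,T]\times\R^d$, and
let $\Oh$ be its intersection with $I\times\R^d$. Assume that $t\mapsto|\Omega^t|$ is continuous on $[0,T]$. Let $\uu_n$ be
divergence-free in $I\times\R^d$, vanish outside $\Oh$, and satisfy \eqref{eq:dual} for
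$\ppsi\in\Dd(\Oh)$. Assume one of the following:
\begin{enumerate}
\item $(\uu_n)_n\din L^2(I;H^1(\R^d))$;
\item $(\uu_n)_n,(\nabla_x\uu_n)_n\din L^2(\Oh)$, every $\Omega^t$ is admissible, and for some $s>2$ the
embeddings $H^1(\Omega^t)\hookrightarrow L^s(\Omega^t)$ are uniformly bounded.
\end{enumerate}
Then $(\uu_n)_n\ddin L^2(\Oh)$.
\end{proposition}

The domains of \cite{moussa} fall under case 2, by Proposition~\ref{prop:adm} and a change of variables.

\begin{proof}
Put $W_t:=V(\Omega^t)\cap H^1(\R^d)$ in case 1 and $W_t:=V(\Omega^t)$ in case 2, the fields being extended by
zero. Write $\|\cdot\|_t$ for the norm of $H^1(\Omega^t)$; in case 1 it coincides on $W_t$ with that of $H^1(\R^d)$.
In both cases $\|\vv\|_{L^s}\le C\|\vv\|_t$ on $W_t$, for some $s>2$ and uniformly in $t$.

Fix $t_0\in[0,T]$ and $\ep>0$, and enumerate $\F(\Omega^{t_0})$ as $(\ff_j)_{j\ge1}$. We claim that for some $k$,
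\begin{equation}\label{eq:ehr}
\|\vv\|_2\le\ep\|\vv\|_t+k\sum_{j\le k}|\langle\vv,\ff_j\rangle|
\quad\text{whenever }|t-t_0|\le1/k\text{ and }\vv\in W_t .
\end{equation}
Otherwise there are $t_k\to t_0$ and $\vv_k\in W_{t_k}$ such that $\|\vv_k\|_2=1$,
$\|\vv_k\|_{t_k}\le1/\ep$, and $\langle\vv_k,\ff_j\rangle\to0$ for each $j$. Each compact subset of
$\Omega^{t_0}$ lies in $\Omega^{t_k}$ for large $k$. Hence $|\Omega^{t_0}\setminus\Omega^{t_k}|\to0$ and, by
continuity of the volume, $|\Omega^{t_k}\setminus\Omega^{t_0}|\to0$. By the local Rellich theorem and the $L^s$
bound, a subsequence converges in $L^2(\R^d)$. Its limit belongs to $W_{t_0}$, has norm $1$ in $L^2$, and is
orthogonal to $\Dd(\Omega^{t_0})$. This contradicts Lemma~\ref{lem:uniq} in case 1, and (A2) in case 2.

If $\delta\le1/k$ is small enough, the interval $J:=I\cap(t_0-\delta,t_0+\delta)$ is contained in
$J_{\ff_j}$ for all $j\le k$. By \eqref{eq:dual}, the functions $t\mapsto\langle\uu_n(t),\ff_j\rangle$ are then
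bounded in $H^1(J)$, hence in $L^\infty(J)$. Covering $[0,T]$ by finitely many neighbourhoods of this
kind, we deduce from \eqref{eq:ehr} that
\[
\|\uu_n(t)\|_2^2\le2\ep^2\|\uu_n(t)\|_t^2+C_\ep\quad\text{for a.e.\ }t\in I.
\]
So $(\|\uu_n(\cdot)\|_2^2)_n$ is equi-integrable. Along a subsequence satisfying \eqref{eq:mom},
property $(*)$ holds with $X=L^2(\R^d)$ and $g_n(t)=\|\uu_n(t)\|_t$, as in the proofs of Theorems~\ref{thm:adh}
and~\ref{thm:slip}. Proposition~\ref{prop:slice} concludes the proof.
\end{proof}

\section{Appendix: counterexamples}\label{sec:app}

In the first three examples $d=2$, and $B_r:=B(0,r)$.

\begin{example}[A crack]\label{ex:crack}
Let $O:=B_2\setminus\partial B_1$ and $\Oh:=I\times O$. Define a Lipschitz function $\xi$ by $\xi=x_1$ in
$B_1$, $\xi=\frac13x_1(4|x|^{-2}-1)$ in $B_2\setminus B_1$, and $\xi=0$ elsewhere. The field
$\vv:=\nabla^\perp\xi$ belongs to $V(O)\cap BV(\R^2)$. On each component of $O$, $\xi$ is the real part of a
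holomorphic function, so $\vv$ is a gradient in $O$ and (A2) fails. The sequence $\sin(nt)\vv$ satisfies
\eqref{eq:dual} with $C=0$, and has no subsequence converging in measure.

Now let $(\rho_n)_n$ be standard mollifiers and $\uu_n:=\sin(nt)\,\vv\star\rho_n$. This sequence is
divergence-free, is bounded in $L^\infty(I;W^{1,1}(\R^2))$, and tends to $0$ a.e.\ outside $\Oh$. For each
$\ff\in\Dd(O)$ we have $\langle\uu_n(t),\ff\rangle=0$ for large $n$, so (W) holds. Again no subsequence converges in
measure. Thus Theorem~\ref{thm:adh} fails for $p=1$.
\end{example}

\begin{example}[Thin channels]
Let $O$ be the union of the annuli $A_n:=\{1+2^{-2n-1}<|x|<1+2^{-2n}\}$, $n\ge1$. The stationary fields
$\uu_n:=|A_n|^{-1/2}\one_{A_n}x^\perp$ are bounded in $H^1(O)$. They belong to $L^2_{\mathrm{div},0}(O)$, being limits
of test fields of the form $f(|x|)x^\perp$. They are pairwise orthogonal, with $L^2$ norm at least $1$. So (A1) fails, and
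point 2 of Theorem~\ref{thm:slip} does not extend to $L^2(\Oh)$.
\end{example}

\begin{example}[Short-lived domains]\label{ex:time}
Let $(I_n)_n$ be disjoint open subintervals of $I$, let $\Oh:=\bigcup_nI_n\times B_1$, and let
$\ff\in\Dd(B_1)$ be nonzero. The fields $|I_n|^{-1/2}\one_{I_n}(t)\ff(x)$ are bounded in $L^2(I;H^1(\R^2))$ and
satisfy \eqref{eq:dual} with $C=0$. They are orthogonal in $L^2(\Oh)$ and all have the same nonzero norm.
\end{example}

\begin{example}[$(\mathrm G_2)$ does not imply $(\mathrm P_q)$]\label{ex:flat}
Let $\Omega=(0,1)$, $q\ge2$, and $\theta<\theta'<\theta+1/(2\sigma)$. Put $z_0:=0$ and $h_k:=z_{k-1}+1$, and
choose $z_k$ inductively so large that
\[
z_k\ge4^\sigma h_k,\qquad z_k^{\theta'}>z_{k-1}^{\theta'}+1,\qquad
z_k^{2\theta'}h_k^{1/\sigma}\le z_k^{2\theta+1/\sigma}.
\]
Let $\Phi$ be odd and piecewise affine, with $\Phi(h_k)=z_k^{\theta'}$ and $\Phi(z_k)=z_k^{\theta'}+1$ for
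$k\ge1$. It is strictly increasing and $\Phi(z)\ge(z/2)^{\theta'}$ for $z\ge1$, so $(\mathrm G_2)$ holds.

Put $\rho:=z_k^{-1/\sigma}$ and $\ell:=h_k^{-1/\sigma}$, so that $4\rho\le\ell\le1$. Define $b_k$ by requiring
$\Phi(b_k)$ to be continuous and piecewise affine, equal to $\Phi(z_k)$ on $(0,\rho]$, to $\Phi(h_k)$ at $2\rho$, and to
$0$ from $\ell$ onwards. Then $0\le b_k\le z_k$ on $(0,2\rho)$ and $0\le b_k\le h_k$ on $(2\rho,\ell)$. Applying \eqref{eq:bump}
to each of these two pieces gives $(b_k)_k\din H^{-m}(\Omega)$. Moreover
$\|b_k\|_q^q\ge z_k^q\rho=z_k^{2\theta+1/\sigma}\to\infty$, and
\[
\|\Phi(b_k)'\|_2^2\le\frac1\rho+\frac{2z_k^{2\theta'}}{\ell}\le3\|b_k\|_q^q .
\]
So $(\mathrm E)$ fails, and $(\mathrm P_q)$ fails with it.
\end{example}

\end{document}
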